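\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rk}{\mathrm{rk}}
\DeclareMathOperator*{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Euler products via the Paley--Wiener theorem]{Euler products of elliptic curves via the Paley--Wiener theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\mathbb Q$ be an elliptic curve with $N_p$ non-singular points modulo $p$, and let $r=\ord_{s=1}L(E,s)$. Sheth proved that the Riemann Hypothesis for $L(E,s)$ implies $\prod_{p\le x}N_p/p\sim C(\log x)^r$ outside a set of finite logarithmic measure, with the constant $C$ found by Goldfeld. We give a short proof which uses no explicit formula and no estimate for exponential sums over zeros. The Laplace transform of the error term is known in closed form and lies in the Hardy space $H^2$, so the error term is square-integrable. We also give a separate short proof of Sheth's formula for partial Euler products to the right of the critical line, with a slightly smaller error term.
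\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\mathbb Q$ of conductor $N_E$ and Mordell--Weil rank $\rk(E)$. Write $N_p$ for the number of non-singular $\mathbb F_p$-points on the reduction of a minimal model of $E$. Birch and Swinnerton-Dyer first stated their conjecture as a law of growth for these numbers.

\begin{conjecture}[Birch and Swinnerton-Dyer \cite{BSD}]\label{OBSD}
There is a constant $C>0$ for which
$$\prod_{p\le x}\frac{N_p}{p}\sim C(\log x)^{\rk(E)}\qquad(x\to\infty).$$
\end{conjecture}

For $p\nmid N_E$, the Frobenius eigenvalues $\alpha_p,\beta_p$ are determined by $\alpha_p+\beta_p=p+1-N_p$ and $\alpha_p\beta_p=p$. Both have modulus $\sqrt p$, by Hasse's theorem. For $p\mid N_E$ we put $\alpha_p=p-N_p\in\{0,\pm1\}$ and $\beta_p=0$. The partial Euler product
$$P_s(x)=\prod_{p\le x}(1-\alpha_pp^{-s})^{-1}(1-\beta_pp^{-s})^{-1}$$
tends to $L(E,s)$ when $\Re s>3/2$, while $P_1(x)=\prod_{p\le x}p/N_p$. The modularity theorem \cite{Wiles,BCDT} shows that $N_E^{s/2}(2\pi)^{-s}\Gamma(s)L(E,s)$ is entire of order one and is invariant up to sign under $s\mapsto 2-s$. Thus $L(E,s)$ has simple trivial zeros at $0,-1,-2,\dots$, and the Riemann Hypothesis for $L(E,s)$ places all its other zeros on the line $\Re s=1$. Throughout, $\gamma$ is Euler's constant and
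$$r=\ord_{s=1}L(E,s),\qquad a=\frac{L^{(r)}(E,1)}{r!}.$$
Today the conjecture is usually stated as follows.

\begin{conjecture}\label{MBSD}
We have $r=\rk(E)$.
\end{conjecture}

Goldfeld \cite{Goldfeld} deduced from Conjecture \ref{OBSD} the Riemann Hypothesis for $L(E,s)$, Conjecture \ref{MBSD}, and the value $C=\sqrt2\,e^{r\gamma}/a$. Sheth \cite{Sheth} obtained a converse, up to a small exceptional set. Our purpose is to give simpler proofs of his theorems.

\subsection{Main results of the paper}
We keep the lettering of \cite{Sheth}. For $x\ge2$ and $\Re s>1$, put
\begin{gather*}
I_s(x)=\int_s^\infty\frac{x^{1-z}}{1-z}\,dz,\qquad
U_s(x)=\sum_{\substack{\sqrt x<p\le x\\ p\nmid N_E}}\frac{\alpha_p^2+\beta_p^2}{2p^{2s}},\\
R_s(x)=\frac1{\log x}\sum_{\substack{\rho\ne1\\ \text{non-trivial}}}\frac{x^{\rho-s}}{\rho-s}
+\frac1{\log x}\sum_{\substack{\rho\ne1\\ \text{non-trivial}}}\int_s^\infty\frac{x^{\rho-z}}{(\rho-z)^2}\,dz,
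\end{gather*}
where $\rho$ denotes a zero of $L(E,s)$ and the paths of integration are horizontal. We also use the finite sum $U_s(x)$ when $\Re s=1$.

\begin{lettertheorem}[Theorem \ref{strip}]\label{A}
Under the Riemann Hypothesis for $L(E,s)$, for all $x\ge2$ and $\Re s>1$,
$$P_s(x)=L(E,s)\exp\bigl(-rI_s(x)-R_s(x)+U_s(x)+O(x^{-1/6})\bigr),$$
with an absolute implied constant.
\end{lettertheorem}

In \cite{Sheth} this is proved for $1<\Re s<3/2$ with error $O_E(x^{-1/6}\log x)$. Formulas of this kind go back to Ramanujan \cite{Ramanujan} for $\zeta(s)$ and to Kaneko \cite{Kaneko} for Dirichlet $L$-functions.

The converse to Goldfeld's theorem is the next statement. The \emph{logarithmic measure} of a measurable set $S\subseteq[2,\infty)$ is $\int_S dx/x$.

\begin{lettertheorem}[Theorem \ref{centre}]\label{B}
Under the Riemann Hypothesis for $L(E,s)$, there is a set $S\subseteq[2,\infty)$ of finite logarithmic measure such that
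$$\prod_{p\le x}\frac{N_p}{p}\sim\frac{\sqrt2\,e^{r\gamma}\,r!}{L^{(r)}(E,1)}\,(\log x)^r\qquad(x\to\infty,\ x\notin S).$$
\end{lettertheorem}

Our proof of Theorem \ref{B} does not pass through Theorem \ref{A}. Write $\log L(E,s)=\sum c_nn^{-s}$. After an elementary treatment of prime powers, the task is to show that
$$F(u)=\sum_{n\le e^u}\frac{c_n}{n}+r(\log u+\gamma)-\log a$$
tends to zero outside a set of finite Lebesgue measure. Every square-integrable function does so. Now the Laplace transform of $F$ is exactly
$$\frac1w\log\frac{L(E,1+w)}{a\,w^r}.$$
Under the Riemann Hypothesis this function is holomorphic for $\Re w>0$. It is bounded near $w=0$, and its singularities on the imaginary axis are only logarithmic, hence locally square-integrable. The standard count of zeros then places it in $H^2$, and the Paley--Wiener theorem gives $F\in L^2(0,\infty)$. The whole argument is in Section \ref{sec:centre}.

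Theorem \ref{A} is proved in Section \ref{sec:strip}. In Section \ref{sec:appl} we deduce the two corollaries of \cite{Sheth} which compare Conjectures \ref{OBSD} and \ref{MBSD}.

\subsection{Comparison with other work}
The proof of Theorem \ref{B} in \cite{Sheth} begins with a truncated explicit formula, obtained by shifting contours, and integrates it to get Theorem \ref{A}. It then sets $s=1+1/x$ and uses a second explicit formula to convert $R_s(x)$ into a sum over prime powers. That sum is bounded outside an exceptional set by Gallagher's method \cite{Gallagher}. The sequel \cite{Sheth2} follows the same plan for automorphic $L$-functions.

For Dirichlet characters, Hayani \cite{Hayani} independently found a more direct route. He applies partial summation to the classical explicit formula, and then estimates moments of the sum over zeros. This gives a rate of convergence, which we do not pursue, but it does not evaluate the limiting constant. Even if only the second moment is used, a proof of Theorem \ref{B} along these lines needs the explicit formula, an estimate for a double sum over zeros, and a further argument to identify $C$. Our proof needs none of these three steps. Apart from the Riemann Hypothesis, it uses only two facts about zeros, \eqref{hadamard} and \eqref{count} below, and these already underlie the usual proof of the explicit formula. The factor $\sqrt2$ comes from the same unconditional Mertens formula as in \cite{Conrad,KuoMurty,Sheth}.

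The tools are classical. Mean square bounds for prime-counting errors under the Riemann Hypothesis are due to Cram\'er \cite{Cramer}, and Theorem \ref{L2} is a statement of that kind. Guinand \cite{Guinand} related the remainders in the counts of primes and of zeros by an $L^2$ transform; see also Kueh \cite{Kueh}. Function theory in the half-plane to the right of the critical line is applied to $\log\zeta$ in \cite{BSY,Kunik}. Lemma \ref{meansquare} uses a familiar expansion over zeros, as in \cite{CCM}, and Euler's constant enters as it does in the usual proof of Mertens' product theorem. In Section \ref{sec:strip} we integrate the partial fraction expansion term by term, which is von Mangoldt's original method \cite[Chapter 3]{Edwards}. Our contribution is the observation that Theorem \ref{B}, constant included, follows from one application of the Paley--Wiener theorem.

\subsection*{Notational conventions}
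We abbreviate $L(E,s)$ to $L(s)$. Implied constants depend at most on $E$ unless we say otherwise. A sum $\sum_\rho$ runs over \emph{all} zeros of $L(s)$, trivial ones included, unless a restriction is shown. Zeros are counted with multiplicity, and sums over them mean $\lim_{T\to\infty}\sum_{|\Im\rho|\le T}$.

\section{Partial Euler products at the central point}\label{sec:centre}

We use three standard unconditional facts. Since $L$ is entire of order one, its Hadamard factorization (see \cite[Theorem 5.6]{IK}) gives
\begin{equation}\label{hadamard}
\frac{L'}{L}(s)-\frac{L'}{L}(z)=\sum_\rho\frac{z-s}{(s-\rho)(z-\rho)},
\end{equation}
with absolute and locally uniform convergence away from the zeros. By \cite[Proposition 5.7]{IK},
\begin{equation}\label{count}
\#\{\rho\text{ non-trivial}:|\Im\rho-t|\le1\}\ll\log(|t|+2)\qquad(t\in\mathbb R).
\end{equation}
Finally, Rankin--Selberg theory gives a Mertens formula \cite[p.~332]{KuoMurty}: for some constant $B$,
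$$\sum_{p\le x,\ p\nmid N_E}\frac{\alpha_p^2+\beta_p^2}{p^2}=-\log\log x+B+o(1).$$
Taking the difference of its values at $x$ and $\sqrt x$, we get
\begin{equation}\label{mertens}
U_1(x)=-\log\sqrt2+o(1).
\end{equation}

Put $c_n=(\alpha_p^k+\beta_p^k)/k$ if $n=p^k$ with $k\ge1$, and $c_n=0$ otherwise. Then $|c_n|\le2\sqrt n$, and $\log L(s)=\sum c_nn^{-s}$ for $\Re s>3/2$. Under the Riemann Hypothesis this branch of $\log L$ continues holomorphically to $\Re s>1$ and is real on $(1,\infty)$. In particular $L$ is positive there, so $a>0$.

\begin{lemma}\label{powers}
For $x\ge2$ and $\Re s\ge1$ we have, with an absolute implied constant,
$$P_s(x)=\exp\Bigl(\sum_{n\le x}\frac{c_n}{n^s}+U_s(x)+O(x^{-1/6})\Bigr).$$
\end{lemma}

\begin{proof}
The product is the exponential of $\sum_{p\le x}\sum_{k\ge1}c_{p^k}p^{-ks}$. The terms not displayed in the lemma have $p^k>x$, and either $k\ge3$, or $k=2$ and $p\mid N_E$. For each $p$ they total $O(\min\{x^{-1/2},p^{-3/2}\})$. Now sum the first bound over $p\le x^{1/3}$ and the second over $p>x^{1/3}$.
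\end{proof}

The next lemma is the only place where the zeros are estimated.

\begin{lemma}\label{meansquare}
Under the Riemann Hypothesis for $L(s)$, uniformly for $\sigma>0$ and $m\in\mathbb Z$,
$$\int_m^{m+1}|\log L(1+\sigma+it)|^2\,dt\ll\log^2(|m|+2).$$
\end{lemma}

\begin{proof}
Both $\log L$ and $L'/L$ are bounded for $\Re s\ge2$, so we may suppose that $\sigma<1$. Take $s=1+v+it$ and $z=2+it$ in \eqref{hadamard}, and integrate over $\sigma\le v\le1$. The trivial zeros contribute at most $\sum_{k\ge1}k^{-2}$. Writing the other zeros as $1+i\tau$, we obtain
$$|\log L(1+\sigma+it)|\ll1+\sum_\tau\kappa(t-\tau),\qquad
\kappa(y)=\int_0^1\frac{dv}{|v+iy|\,|1+iy|}.$$
We have $\kappa(y)\le y^{-2}$, and $\kappa(y)\le1+\log(1/|y|)$ for $0<|y|\le1$. Hence $\kappa(t-\tau)$ has norm $O((1+|m-\tau|)^{-2})$ in $L^2(m,m+1)$. By \eqref{count} these norms sum to $O(\log(|m|+2))$, and the triangle inequality in $L^2(m,m+1)$ finishes the proof.
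\end{proof}

Put $A(u)=\sum_{n\le e^u}c_n/n$, so that $A(u)\ll e^{u/2}$. Termwise integration gives, unconditionally,
\begin{equation}\label{laplace}
\int_0^\infty A(u)e^{-wu}\,du=\frac{\log L(1+w)}{w}\qquad(\Re w>1/2).
\end{equation}
We recall the Paley--Wiener theorem \cite[Theorem 19.2]{Rudin}: \emph{if $H$ is holomorphic for $\Re w>0$ and $\sup_{\sigma>0}\int_{\mathbb R}|H(\sigma+it)|^2\,dt<\infty$, then $H(w)=\int_0^\infty F_0(u)e^{-wu}\,du$ for some $F_0\in L^2(0,\infty)$.}

\begin{theorem}\label{L2}
Under the Riemann Hypothesis for $L(s)$, the function
$$F(u)=A(u)+r(\log u+\gamma)-\log a$$
belongs to $L^2(0,\infty)$.
\end{theorem}

\begin{proof}
Since $\Gamma'(1)=-\gamma$, the Laplace transform of $\log u+\gamma$ is $-(\log w)/w$. By \eqref{laplace}, the Laplace transform of $F$ for $\Re w>1/2$ is therefore
$$H(w)=\frac{\log L(1+w)-r\log w-\log a}{w},$$
and this function is holomorphic for $\Re w>0$.

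The numerator is a logarithm of $L(1+w)/(aw^r)=1+O(|w|)$ near $w=0$, and it is real for real $w$. On a small half-disc $|w|\le\delta$, $\Re w>0$, it is thus the principal logarithm, and $H$ is bounded there. For $w=\sigma+it$ with $\sigma>0$ and $|w|>\delta$, we have $|w|\gg1+|t|$ and $1+|\log w|\ll|w|^{1/4}$. In both regions,
$$|H(w)|\ll\frac{|\log L(1+w)|}{1+|t|}+\frac1{(1+|t|)^{3/4}}.$$
Lemma \ref{meansquare} now gives
$$\sup_{\sigma>0}\int_{\mathbb R}|H(\sigma+it)|^2\,dt\ll1+\sum_{m\in\mathbb Z}\frac{\log^2(|m|+2)}{1+m^2}<\infty.$$
So $H$ is also the Laplace transform of some $F_0\in L^2(0,\infty)$. Taking $\Re w=1$, we see that the integrable functions $e^{-u}F(u)$ and $e^{-u}F_0(u)$ on $(0,\infty)$ have the same Fourier transform. Hence $F=F_0$ almost everywhere.
\end{proof}

\begin{theorem}\label{centre}
Suppose that $L(s)$ satisfies the Riemann Hypothesis, and put $C=\sqrt2\,e^{r\gamma}/a$. There is a set $S\subseteq[2,\infty)$ of finite logarithmic measure such that
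$$\prod_{p\le x}\frac{N_p}{p}\sim C(\log x)^r\qquad(x\to\infty,\ x\notin S).$$
\end{theorem}

\begin{proof}
By Lemma \ref{powers} at $s=1$ and by \eqref{mertens},
$$\prod_{p\le x}\frac{N_p}{p}=\frac1{P_1(x)}=\sqrt2\,e^{-A(\log x)+o(1)}=C(\log x)^r\,e^{-F(\log x)+o(1)}.$$
By Theorem \ref{L2} we can choose $u_j\ge1$ with $\int_{u_j}^\infty F(u)^2\,du\le j^{-4}$ for each $j\ge1$. Let
$$S=\bigcup_{j\ge1}\{x\ge e^{u_j}:|F(\log x)|>1/j\}.$$
Chebyshev's inequality bounds the logarithmic measure of $S$ by $\sum j^{-2}$, and $F(\log x)\to0$ as $x\to\infty$ outside $S$.
\end{proof}

\section{Partial Euler products in the critical strip}\label{sec:strip}

Theorem \ref{A} is itself an explicit formula. We derive it from \eqref{hadamard} and \eqref{count}, without moving a contour or bounding $L'/L$ in the critical strip. We need Perron's formula only in its limiting form \cite[Theorem 5.1]{MV}: if $D(w)=\sum d_nn^{-w}$ converges absolutely for $\Re w>1/2$, then
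$$\sideset{}{'}\sum_{n\le x}d_n=\lim_{T\to\infty}\frac1{2\pi i}\int_{1-iT}^{1+iT}D(w)\frac{x^w}{w}\,dw,$$
where the dash gives weight $1/2$ to a term with $n=x$.

\begin{proposition}\label{explicit}
Under the Riemann Hypothesis for $L(s)$, for $x\ge2$ and $\Re s>1$,
$$\frac{L'}{L}(s)+\sideset{}{'}\sum_{n\le x}\frac{c_n\log n}{n^s}=-\sum_\rho\frac{x^{\rho-s}}{\rho-s}.$$
\end{proposition}

\begin{proof}
We are proving an identity, so implied constants may depend on $s$ and $x$. Write $\lambda=\rho-s$, so that $\Re\lambda\le1-\Re s<0$. Apply Perron's formula to $D(w)=(L'/L)(s)-(L'/L)(s+w)$ and expand $D$ by \eqref{hadamard}. The expansion converges uniformly on each segment, so the left side of the proposition equals
\begin{equation}\label{perron}
-\lim_{T\to\infty}\sum_\lambda\frac{J_T(\lambda)}{\lambda},\qquad
J_T(\lambda)=\frac1{2\pi i}\int_{1-iT}^{1+iT}\frac{x^w}{w-\lambda}\,dw.
\end{equation}

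Over the whole line $\Re w=1$, the integral defining $J_T(\lambda)$ has the classical value $x^\lambda$. Consider a half of this line which starts at $w_0$ and along which $|w-\lambda|$ increases. On it $|w-\lambda|^2\ge|w_0-\lambda|^2+|w-w_0|^2$, so one integration by parts bounds its contribution by $O(1/|w_0-\lambda|)$. If $|\Im\lambda|\le T$, our segment is the whole line with two such half-lines removed. Otherwise it is the difference of two such half-lines. Therefore
$$J_T(\lambda)=x^\lambda\,\mathbf 1_{|\Im\lambda|\le T}+O\Bigl(\frac1{|1+iT-\lambda|}+\frac1{|1-iT-\lambda|}\Bigr).$$

For either sign, the numbers $X=|\lambda|$ and $Y=|1\pm iT-\lambda|$ satisfy $X,Y\gg1$ and $X+Y\ge T$. Hence $XY\gg T$, and
$$(XY)^{-1}\ll T^{-1/4}(XY)^{-3/4}\le T^{-1/4}\bigl(X^{-3/2}+Y^{-3/2}\bigr).$$
The sum of $X^{-3/2}+Y^{-3/2}$ is $O(1)$ over the trivial zeros, and $O(\log T)$ over the others by \eqref{count}. So the errors contribute $O(T^{-1/4}\log T)$ to the sum in \eqref{perron}. Finally, replacing the condition $|\Im\lambda|\le T$ by $|\Im\rho|\le T$ affects $O(\log T)$ terms, each of size $O(1/T)$. Let $T\to\infty$.
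\end{proof}

\begin{theorem}\label{strip}
Under the Riemann Hypothesis for $L(s)$, for $x\ge2$ and $\Re s>1$,
$$P_s(x)=L(s)\exp\bigl(-rI_s(x)-R_s(x)+U_s(x)+O(x^{-1/6})\bigr),$$
with an absolute implied constant.
\end{theorem}

\begin{proof}
Let $z$ lie on the horizontal ray from $s$ to $+\infty$. Then $|\rho-z|\ge|\rho-s|$ for every zero, so
$$\Bigl|\frac{x^\rho}{\rho-z}-\frac{x^\rho}{\rho-s}\Bigr|\le\frac{x\,|z-s|}{|\rho-s|^2}.$$
The series $\sum_\rho x^\rho/(\rho-s)$ converges by Proposition \ref{explicit}, and $\sum_\rho|\rho-s|^{-2}$ converges by \eqref{count}. Thus the partial sums of $\sum_\rho x^{\rho-z}/(\rho-z)$ are $O_{s,x}((1+|z-s|)x^{-\Re z})$. By dominated convergence we may integrate Proposition \ref{explicit} along the ray term by term, which gives
\begin{equation}\label{exact}
\sideset{}{'}\sum_{n\le x}\frac{c_n}{n^s}=\log L(s)-\sum_\rho\int_s^\infty\frac{x^{\rho-z}}{\rho-z}\,dz.
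\end{equation}
In the last sum, the zero $\rho=1$ contributes $rI_s(x)$. One integration by parts shows that the other non-trivial zeros contribute $R_s(x)$; the second series in $R_s(x)$ converges absolutely. The trivial zeros contribute at most $\sum_{k\ge0}x^{-k-1}/\log x\le3/x$ in modulus. Removing the dash changes the left side of \eqref{exact} by at most $x^{-1/2}$. The theorem now follows from Lemma \ref{powers}.
\end{proof}

\section{Applications}\label{sec:appl}

We finish with the relations between the two conjectures, beginning with Goldfeld's theorem.

\begin{corollary}\label{goldfeld}
If Conjecture \ref{OBSD} holds for $E$, then $L(s)$ satisfies the Riemann Hypothesis, $r=\rk(E)$, and $C=\sqrt2\,e^{r\gamma}/a$.
\end{corollary}

\begin{proof}
The first assertion is proved as in \cite{Goldfeld,KuoMurty,Sheth}. The hypothesis, Lemma \ref{powers} and \eqref{mertens} give $A(u)\ll\log(u+2)$. So $\exp\bigl(w\int_0^\infty A(u)e^{-wu}\,du\bigr)$ is holomorphic and non-zero for $\Re w>0$. By \eqref{laplace} and analytic continuation it equals $L(1+w)$, and the functional equation gives the Riemann Hypothesis. The complement in $[2,\infty)$ of the set $S$ of Theorem \ref{centre} is unbounded. Comparing the two asymptotic formulas on it yields the exponent and the constant.
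\end{proof}

\begin{corollary}
If $L(s)$ satisfies the Riemann Hypothesis and $r=\rk(E)$, then the asymptotic formula of Conjecture \ref{OBSD} holds with $C=\sqrt2\,e^{r\gamma}/a$ outside a set of finite logarithmic measure.
\end{corollary}

\begin{proof}
Put $r=\rk(E)$ in Theorem \ref{centre}.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{L2} characterizes the Riemann Hypothesis for $L(s)$. Indeed, suppose that $A(u)+r\log u-c$ lies in $L^2(0,\infty)$ for some constant $c$. By the Cauchy--Schwarz inequality the integral in \eqref{laplace} converges absolutely for $\Re w>0$, and the argument of Corollary \ref{goldfeld} shows that $L(1+w)$ has no zeros there.
\end{remark}

\end{document}
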